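# Extensive chaotic sliding in the driven Frenkel-Kontorova model: An analytic proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a weakly damped harmonic chain pulled through a sinusoidal potential by a constant force. Simulations by Strunz and Elmer indicated that it can slide chaotically, with a number of positive Lyapunov exponents proportional to its length $N$. We prove that such sliding states exist when the potential is strong. They form compact invariant sets whose topological entropy is of order $N$ and on which at least $N/3$ Lyapunov exponents are positive. The parameter range depends neither on $N$ (a multiple of three) nor on the commensurability. At each force in this range a whole interval of sliding velocities occurs, equipartition is violated, and the infinite chain has positive space-time entropy. Up to a factor that depends only on the damping, the range extends down to the smallest force that permits sliding at all. The sets are not shown to be attractors.

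## I. INTRODUCTION

An elastic medium dragged over a pinning potential behaves very differently with and without inertia. Without inertia it tends to move in an orderly way. With inertia, sliding feeds internal vibrations, and these may become irregular in space and time. The simplest model of this effect is the Frenkel-Kontorova (FK) chain, which describes Josephson-junction arrays [1] and adsorbed layers [2]:

$$\ddot x_j+\gamma\dot x_j=\Delta x_j-b\sin x_j+F,\qquad x_{j+N}=x_j+2\pi M. \tag{1}$$

Here $\Delta x_j=x_{j-1}+x_{j+1}-2x_j$, and $a=2\pi M/N$ is the mean spacing. States that differ by a common shift of $2\pi$ are identified.

Strunz and Elmer [3] found numerically that (1) has a *fluid-sliding state*. Its number of positive Lyapunov exponents grows like $N$ for commensurate as well as incommensurate spacing, and its phonons violate equipartition. To our knowledge, no sliding state of (1) has been proved to be extensively chaotic. The difficulty is that the chain is autonomous and homogeneous. Nothing prevents distant parts from drifting out of step, so an estimate for a few particles says little about $N\to\infty$ at fixed $b,\gamma,F$.

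Our main result is the following.

**Theorem.** *There is $\gamma_0>0$ such that for each $\gamma\in(0,\gamma_0)$ there is a constant $C_\gamma>1$ with the following property. Let*

$$C_\gamma\sqrt b\le F\le b/C_\gamma,\qquad 0.55\le m\le0.75. \tag{2}$$

*For every $N$ divisible by 3 and every integer $M$, Eq. (1) has a compact invariant set $\Lambda$ such that:*

*(i) Every orbit in $\Lambda$ slides with mean velocity $v=mF/\gamma$.*

*(ii) The topological entropy per unit time obeys*

$$\frac N{12}\ln b\le\frac N6\ln\frac F{C_\gamma}\le h_{\rm top}(\Lambda)\le2N\sqrt{b+4}.$$

*(iii) Every ergodic measure on $\Lambda$ has at least $N/3$ Lyapunov exponents larger than $\frac12\ln b$.*

*(iv) The two phonon modes with wave numbers $\pm2\pi/3$ carry a fraction $1-O(\gamma^2)$ of the mean kinetic energy in the comoving frame.*

*(v) For every real $a$, the infinite chain has a family of solutions, defined for all times and with $x_j-aj-vt$ and $\dot x_j$ uniformly bounded, whose space-time entropy [4] is at least $\frac16\ln(F/C_\gamma)$.*

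In these states every third particle stops twice per cycle and balances on a maximum of the potential. The moment at which it falls off determines the maximum on which it stops next, and of order $F$ maxima are within reach. We use part of this freedom to keep the chain in step. The rest produces entropy. Arresting a drift by selecting itineraries is an idea of Turaev and Zelik [5].

Section II proves the theorem. Section III shows that sliding is impossible below a constant times $\gamma\sqrt b$. Section IV compares the results with earlier work and states their limits.

## II. CHAOTIC SLIDING

Put $x_j=aj+Fu_j$, $\lambda=\sqrt b$ and $\mu=\sqrt b/F$. Then $u$ is $N$-periodic in $j$, and

$$\ddot u_j=G_j-V_j'(u_j),\quad G_j=\Delta u_j+1-\gamma\dot u_j,\quad V_j(u)=-\mu^2[1+\cos(Fu+aj)]. \tag{3}$$

The zeros of $V_j$ are called *hilltops*. They are spaced by $2\pi/F$. We assume $\mu\le\varepsilon$ and $F/b\le\varepsilon$ with $\varepsilon$ small, which is the condition on $F$ in (2). It follows that $1/\lambda\le\varepsilon^2$ and $1/F\le\varepsilon^3$.

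The $n=N/3$ particles with $j\in3\mathbb Z$ are called *stoppers*, and the others *runners*. The norm $\|\cdot\|$ is the maximum over sites. From Sec. II B on, $\gamma$ is fixed. The constants $c$, $C$ and those in $O(\cdot)$ may then depend on $\gamma$, but never on $N$, $a$, $b$ or $F$.

### A. A stick-slip skeleton

We first drop $V_j$ and hold the stoppers at rest by hand during certain intervals. The resulting motion $U$ is called the *skeleton*. An asterisk marks quantities that belong to it.

**Lemma 1.** *For small $\gamma$ there is a skeleton, 3-periodic in $j$ and depending differentiably on $m$, with*

$$U(t+P)=U(t)+mP/\gamma,\qquad P=2\pi/\sqrt3+4\gamma.$$

*The runners always have $\dot U_j>0$. The stoppers have continuous velocity and rest on intervals $[\tau_k^*,\theta_k^*]$ of positive length, two per period. With $\sigma_k=(-1)^k$, they have $\sigma_kG_j^*>0$ on the $k$th rest and $\sigma_k\dot U_j>0$ on the following slip $(\theta_k^*,\tau_{k+1}^*)$. As $\gamma\to0$, the slip durations tend to limits in $(0,\pi)$.*

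*Proof.* Replace the force 1 by a parameter $f$. Let all stoppers be at $X$ and all runners at $Y$. During a slip,

$$\ddot X+\gamma\dot X=2(Y-X)+f,\qquad \ddot Y+\gamma\dot Y=X-Y+f.$$

For $\gamma=f=0$ there is the solution

$$\dot X=\cos\alpha-\cos\omega t,\qquad \dot Y=\cos\alpha+\tfrac12\cos\omega t,\qquad\omega=\sqrt3, \tag{4}$$

of period $P_0=2\pi/\omega$. Take $\pi/7<\alpha<\pi/3$. Then $\dot Y>0$, whereas $\dot X$ has simple zeros at $\omega t=\mp\alpha$, where the force is $\mp\omega\sin\alpha$. The intervals between zeros, $2\alpha/\omega$ and $(2\pi-2\alpha)/\omega$, are shorter than $\pi$.

Now start from the state (4) at the first zero, switch on small $\gamma$ and $f$, and hold $X$ for times $\zeta_1,\zeta_2$ at the two zeros of $\dot X$. The return map is smooth in all parameters. Modulo translation, local coordinates on the section $\dot X=0$ are

$$\Pi=\dot X+2\dot Y,\qquad H=\tfrac12\dot X^2+\dot Y^2+(X-Y)^2.$$

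To first order in $(\gamma,f,\zeta_1,\zeta_2)$, their increments and the return time are

$$\begin{aligned}
\delta H&=3P_0\left[f\cos\alpha-\gamma(\cos^2\alpha+\tfrac14)\right],\\
\delta\Pi&=3P_0(f-\gamma\cos\alpha)+\omega(\zeta_1-\zeta_2)\sin\alpha,\\
P-P_0&=\tfrac23(\zeta_1+\zeta_2)\sin^2\alpha.
\end{aligned}$$

The first two lines are the balances of energy and momentum. For the third, note that an impulse $J$ on the relative coordinate $X-Y$ shifts its phase by $\frac23J\sin\omega t$. The two rests give $J=\omega\zeta_1\sin\alpha$ and $J=-\omega\zeta_2\sin\alpha$, and the contribution of the damping averages to zero.

The Jacobian with respect to $(f,\zeta_1,\zeta_2)$ is nonzero. Hence the equations $\delta H=\delta\Pi=0$, $P=P_0+4\gamma$ have a smooth solution. Up to $O(\gamma^2)$,

$$f=\gamma\Big(\cos\alpha+\frac1{4\cos\alpha}\Big),\qquad \zeta_1+\zeta_2=\frac{6\gamma}{\sin^2\alpha},\qquad \zeta_2-\zeta_1=\frac{\pi\gamma}{\sin2\alpha}.$$

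Both holding times are positive. Dividing $X$ and $Y$ by $f$ gives $U$. As $\gamma\to0$, its value of $m$ tends smoothly to $4\cos^2\alpha/(1+4\cos^2\alpha)$. This function has a nonzero derivative and its range contains $[0.55,0.75]$, so $m$ can replace $\alpha$ as the parameter. ∎

We take $\gamma_0$ so small that $P<4$. Let $s_k$ be the midpoint of the $k$th rest. The interval $[s_k,s_{k+1}]$ is called *stage $k$*.

### B. Steering the skeleton

Suppose that the release of stopper $j$ in stage $k$ is delayed by $\vartheta_j$. The linearized deviation $e$ from the skeleton obeys

$$\ddot e_j+\gamma\dot e_j=\Delta e_j \tag{5}$$

for the runners at all times, and for the stoppers during the slip. A stopper has $\dot e_j=0$ on the rests and $\dot e_j(\theta_k^*+)=-G_j^*(\theta_k^*)\vartheta_j$.

Let $y_k$ collect all $e_j(s_k)$ and the $\dot e_j(s_k)$ of the runners. Solving (5) defines bounded operators through

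$$y_{k+1}=A_ky_k+B_k\vartheta.$$

Let $\mathcal G_k\vartheta$ denote the stopper positions contained in $B_k\vartheta$.

**Lemma 2.** *For small $\gamma$ the following holds uniformly in $N$.*

*(a) $\|\mathcal G_k^{-1}\|\le\Gamma$ for some constant $\Gamma$.*

*(b) There are bounded operators $K_k=K_{k+2}$ such that every solution of $y_{k+1}=(A_k+B_kK_k)y_k+r_k$ obeys $\|y_k\|\le C(\|y_0\|+\max_{i<k}\|r_i\|)$.*

*Proof.* All operators commute with the shift by three sites, and their Fourier symbols are entire periodic functions of the cell wave number $q$. A symbol that is analytic and bounded in a strip around the real axis has an exponentially decaying kernel. Its operator norm on $\ell^\infty(\mathbb Z)$, and hence on every ring, is at most a constant times its bound in the strip. It therefore suffices to show, for real $q$, that the symbol in (a) does not vanish and that the period map in (b) has spectral radius below 1.

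(a) By continuity we may set $\gamma=0$ in (5). For a slip of duration $t\in(0,\pi)$, the symbol is proportional to $\sum_{i=0}^2\sin(\omega_it)/(\omega_it)$, where for $0\le q\le\pi$

$$\omega_0=2\sin\tfrac q6,\qquad\omega_1=2\sin(\tfrac\pi3-\tfrac q6),\qquad\omega_2=2\sin(\tfrac\pi3+\tfrac q6)=\omega_0+\omega_1.$$

Put $\xi=\omega_0t<\pi$ and $\xi'=\omega_1t$, so that $\xi+\xi'<2\pi$. On $[0,2\pi]$ one has $(\sin x)/x\ge(\sin x)/\pi$. The last two terms thus add up to at least

$$\frac{\sin\xi'+\sin(\xi+\xi')}\pi\ge-\frac2\pi\cos\frac\xi2.$$

The first term, $(2/\xi)\sin(\xi/2)\cos(\xi/2)$, exceeds $(2/\pi)\cos(\xi/2)$. So the sum is positive.

(b) Set $\vartheta=0$ and consider a Bloch wave. Its energy per cell, $\sum(|\dot e_j|^2+|e_{j+1}-e_j|^2)$, decreases at the rate $2\gamma\sum|\dot e_j|^2$ and cannot increase when a rest begins. It decreases strictly over a period unless $\dot e\equiv0$. In that case $\Delta e=0$, so $e$ is a uniform translation. All multipliers therefore lie inside the unit circle, except for a simple multiplier 1 at $q=0$.

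Let $\ell$ be the left eigenvector of this multiplier, normalized to 1 on the unit translation. Put $\beta_0=\ell(A_1B_0\mathbf 1)$ and $\beta_1=\ell(B_1\mathbf 1)$.

Since $P$ does not depend on $m$, the function $e=\partial_mU$ solves the linear system with periodic delays $\partial_m\theta_k^*$, and $e(t+P)=e(t)+P/\gamma$. Applying $\ell$ gives

$$\beta_0\,\partial_m\theta_0^*+\beta_1\,\partial_m\theta_1^*=P/\gamma.$$

Hence $(\beta_0,\beta_1)\ne0$.

Choose $(K_ky_k)_j=-\kappa\beta_ke_j(s_k)$. At $q=\kappa=0$, the critical multiplier has the $\kappa$-derivative $-\beta_0^2-\beta_1^2<0$. For small $\kappa>0$ it therefore lies inside the unit circle for all $q$ in a fixed neighborhood of 0. All remaining multipliers stay inside by compactness. ∎

These bounds are stable under small changes of $m$. All constants below can therefore be taken uniform for $m\in[0.55,0.75]$.

### C. Resting and slipping in the true potential

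In the true chain a stopper rests by moving slightly beyond a hilltop $h$, lingering there, and falling back. On the $k$th rest we define its *depth* by $w=\sigma_k(h-u_j)$. Equation (3) becomes

$$\ddot w+\gamma\dot w=\mathcal N(w)-g(t),\qquad\mathcal N(w)=\frac bF\sin Fw-2w, \tag{6}$$

with $g=\sigma_k(u_{j-1}+u_{j+1}-2h+1)$. Near the skeleton, $c\le g\le C_0$. Put $\bar w=4C_0/b$. For small $\varepsilon$ this is much less than the spacing of the hilltops, and $b/2\le\mathcal N'\le b$ for $|w|\le2\bar w$.

**Lemma 3.** *Take a time interval whose length lies between fixed positive bounds, and boundary values in $[0,\bar w]$. Then (6) has exactly one solution with $|w|\le2\bar w$. It depends continuously in $C^1$ on the data, and $0<w<\bar w$ in the interior. Moreover $|\dot w|\le C/\lambda$ and $|\ddot w|\le C$. At an end where $w=0$, one has $|\dot w|\ge c/\lambda$.*

*Proof.* The constants $0$ and $\bar w$ are strict lower and upper solutions. The maximum principle gives uniqueness and continuous dependence. Since $w=O(\lambda^{-2})$ and $\ddot w+\gamma\dot w=O(1)$, interpolation on intervals of length $1/\lambda$ gives the upper bounds. Finally, $w$ lies above the solution of $\ddot w+\gamma\dot w=bw-c$ with zero boundary values, whose end slopes are of exact order $1/\lambda$. ∎

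The energy $E_j=\frac12\dot u_j^2+V_j(u_j)$ obeys $\dot E_j=\dot u_jG_j$. Where $E_j>0$, put $p_j=\sqrt{2E_j}$. Then

$$p_j\le|\dot u_j|\le\sqrt{p_j^2+4\mu^2},\qquad\dot p_j=G_j\dot u_j/p_j. \tag{7}$$

Fix a small $\delta$, and let $\varepsilon\le\delta$. A solution of (3) is *admissible* on stage $k$ if it has the following three properties.

1. $\|u-U\|\le\delta$ and $\|\dot u-\dot U\|\le\delta$.
2. Each stopper leaves a hilltop $h_{j,k}$ at a time $\theta_j$ and reaches a hilltop $h_{j,k+1}$ at a time $\tau_j$. These times are within $\delta$ of $\theta_k^*$ and $\tau_{k+1}^*$. On $[\theta_j,\tau_j]$ one has $E_j>0$ and $\sigma_k\dot u_j>0$.
3. On $[s_k,\theta_j]$ and $[\tau_j,s_{k+1}]$, the depth relative to the respective hilltop lies in $[0,\bar w]$.

Enlarge each rest of the skeleton slightly to a fixed *zone*. Property 1 implies that a stopper has $\sigma_kG_j\ge c$ in the $k$th zone and $p_j\ge c$ outside the zones. A runner has $p_j\ge c$ always. By (7), a slipping stopper in a zone has $|\dot p_j|\ge c$, and $p_j$ is smallest at the hilltop. Lemma 3 then gives $p_j\ge c/\lambda$ on the whole slip. In particular, admissibility is a closed condition.

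Let $\bar t$ be the midpoint of the skeleton's slip.

**Lemma 4.** *For a runner, and for a stopper during its slip,*

$$\dot u_j(t)-\dot u_j(t')=\int_{t'}^tG_j\,ds+O(\varepsilon). \tag{8}$$

*For a slipping stopper in the zone that belongs to the hilltop $h$,*

$$|u_j(t)-h|\le Cp_j(t)^2,\qquad\Big|\int_t^{\bar t}\frac{ds}{\dot u_j^2}\Big|\le\frac C{p_j(t)}. \tag{9}$$

*Proof.* Omit the index $j$. By (7), $|\dot u|-p\le2\mu$. The remaining error in (8) is at most $\int|G|(|\dot u|/p-1)\,dt$. Times with $p\ge c$ contribute $O(\mu^2)$. In a zone $p$ is monotone, and the contribution is

$$\int\Big(1-\frac p{|\dot u|}\Big)|dp|\le\int_0^\infty\min\Big(1,\frac{2\mu^2}{p^2}\Big)dp=O(\mu).$$

The first bound in (9) follows from $|dE/du|\ge c$. The second follows from $|\dot p|\ge c$ and $|\dot u|\ge p$. ∎

To construct admissible solutions we need *broken trajectories* on stage $k$. Such a trajectory is specified by the following data:

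- the state of the runners at $s_k$, and the hilltops $h_{j,k}$;
- release times $\theta_j=\theta_k^*+\vartheta_j$;
- speeds $\nu_j,\nu_j'$ in the interval $[c/\lambda,C/\lambda]$ of Lemma 3;
- functions $z_j(t)$ with $|z_j|\le\bar w$ and Lipschitz constant at most 1.

Stopper $j$ stays at $h_{j,k}$ until $\theta_j$. It then starts with velocity $\sigma_k\nu_j$ and obeys (3). It is frozen at the first time $\tau_j>\bar t$ at which $p_j=\nu_j'$, wherever it happens to be. The runners obey (3) with each stopper position $u_j$ replaced by $u_j+z_j$.

Every admissible solution is of this form, with $z_j$ describing the excursions beyond the hilltops. From now on $y_k$ is the deviation of the state at $s_k$ from the skeleton, with $z$ omitted.

**Lemma 5.** *Let $\varepsilon\le r$ with $r$ small, and let $\|y_k\|,\|\vartheta\|\le r$. Then the broken trajectory exists on the whole stage, and its positions and stopping times depend continuously on the data. Its positions, velocities and stopping times differ from those of the skeleton by $O(r)$, and*

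$$y_{k+1}=A_ky_k+B_k\vartheta+O(r^2+\varepsilon). \tag{10}$$

*Proof.* As long as property 1 holds, the proof of (8) applies. Since $\sigma_kG_j<0$ in the final zone, each stopper satisfies

$$\sigma_k\dot u_j(t)=\Big[\sigma_k\int_{\theta_j}^tG_j\,ds\Big]_++O(\varepsilon),\qquad t\ge\theta_j, \tag{11}$$

even after it has been frozen. The skeleton satisfies (11) without error. The positive part $[\cdot]_+$ is Lipschitz, so Gronwall's inequality gives $e,\dot e=O(r)$ for $e=u-U$. Hence property 1 holds on the whole stage.

For the skeleton, the integral in (11) has simple zeros at $\theta_k^*$ and $\tau_{k+1}^*$. Thus $\tau_j=\tau_{k+1}^*+O(r)$. The stopping times are continuous in the data because $\dot p_j\le-c$ there.

For the same reason, the arguments of the two positive parts have equal signs except on a set of times of measure $O(r)$. Therefore

$$\dot e_j=\mathbf 1_{(\theta_k^*,\tau_{k+1}^*)}(t)\Big[-G_j^*(\theta_k^*)\vartheta_j+\int_{\theta_k^*}^t(\Delta e_j-\gamma\dot e_j)\,ds\Big]$$

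up to a remainder whose $L^1$ norm is $O(r^2+\varepsilon)$. This is the integrated form of (5). By (8), the runners obey their integrated form of (5) up to $O(\varepsilon)$. A second use of Gronwall's inequality gives (10). ∎

### D. Sensitivity to initial conditions

The variational equation

$$\ddot\varphi_j+\gamma\dot\varphi_j=\Delta\varphi_j-V_j''(u_j)\varphi_j$$

contains an oscillating coefficient of size $b$. We remove it by using the fact that $\dot u$ is also a solution. The Wronskians $\Omega_j=\dot u_j\dot\varphi_j-\ddot u_j\varphi_j$ obey

$$\dot\Omega_j+\gamma\Omega_j=\dot u_j\Delta\varphi_j-\varphi_j\Delta\dot u_j. \tag{12}$$

For runners and slipping stoppers,

$$\varphi_j(t)=\dot u_j(t)\Big(T_j+\int_{\bar t}^t\frac{\Omega_j}{\dot u_j^2}\,ds\Big),\qquad T_j=\frac{\varphi_j(\bar t)}{\dot u_j(\bar t)}. \tag{13}$$

The coefficients of (12) and (13) involve only velocities, and these are close to those of the skeleton.

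Let $S_k$ be the largest value of $|T_j|$ and $|\Omega_j(t)|$ over all sites and all times of stage $k$. Put

$$\chi_k=\max_{\rm stoppers}|\varphi_j(s_k)|,\qquad d_k=\max_{\rm runners}\big(|\varphi_j(s_k)|+|\Omega_j(s_k)|\big).$$

**Lemma 6.** *If $\delta$ and then $\varepsilon$ are chosen small enough, every variation of a solution admissible on stage $k$ obeys*

$$S_k\le C\Big(d_k+\frac{\chi_k+\chi_{k+1}}\lambda\Big). \tag{14}$$

*Proof.* Write $S=S_k$ and $W=S+\chi_k+\chi_{k+1}$. By (13), the runners have $|\varphi_j|\le CS$.

*Step 1: the rests.* At $\theta_j$ and $\tau_j$ one has $|\dot u_j|=p_j$. So (9) and (13) give $|\varphi_j|\le CS$ at these times. While the stopper rests,

$$\ddot\varphi_j+\gamma\dot\varphi_j-\mathcal N'(w)\varphi_j=\varphi_{j-1}+\varphi_{j+1},\qquad\mathcal N'\ge\lambda^2/2.$$

On a resting interval $[t_1,t_2]$ the maximum principle yields

$$|\varphi_j(t)|\le|\varphi_j(t_1)|e^{-\lambda(t-t_1)/2}+|\varphi_j(t_2)|e^{-\lambda(t_2-t)/2}+\frac2b\sup|\varphi_{j-1}+\varphi_{j+1}|. \tag{15}$$

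Hence $\sup|\varphi_j|\le CW$ and $\int|\varphi_j|\,dt\le CW/\lambda$ on both resting intervals of the stage.

By Lemma 3, the integral $\int\Omega_j\,dt=[\dot u_j\varphi_j]-2\int\ddot u_j\varphi_j\,dt$ over either interval is $O(W/\lambda)$. So is the $L^1$ norm of the right side of (12). The intervals have length at least $c$, so $|\Omega_j|\le CW/\lambda$ throughout them.

*Step 2: comparison with the skeleton.* Define $\psi_j$ by (13), with the same $T_j$ and $\Omega_j$ but with $\dot U_j$ in place of $\dot u_j$. For a stopper, set $\psi_j=0$ on the rests of the skeleton.

For $t>\theta_j$ in the first zone, Fubini's theorem and (9) give

$$\begin{aligned}
\int_{\theta_j}^t|\varphi_j|\,ds&\le S\,|u_j(t)-h_{j,k}|\Big(1+\int_t^{\bar t}\frac{ds}{\dot u_j^2}\Big)+S\int_{\theta_j}^t\frac{|u_j-h_{j,k}|}{\dot u_j^2}\,ds\\
&\le CS\,[\,p_j(t)+t-\theta_j\,].
\end{aligned}$$

The same estimate holds at the other end of the slip. Also $|\psi_j|\le CS$, because $\dot U_j$ vanishes linearly at the ends.

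Thus the parts of the slips within a distance $r$ of their ends contribute at most $C(r+\delta)S$ to the $L^1$ norms of $\varphi_j$ and $\psi_j$. On the remainder, and for the runners, $|\varphi_j-\psi_j|\le C(r)\delta S$. Together with Step 1,

$$\|\varphi_j-\psi_j\|_{L^1}\le o(1)S+CW/\lambda,$$

where $o(1)\to0$ as $\delta\to0$, uniformly in $N,a,b,F$. By (12), a bound of the same form holds for the $L^1$ norm of

$$\rho_j=\dot\Omega_j+\gamma\Omega_j-\dot U_j\Delta\psi_j+\psi_j\Delta\dot U_j. \tag{16}$$

Let $Z$ be the largest of all $\|\rho_j\|_{L^1}$, the runner values $|\psi_j(s_k)|$ and $|\Omega_j(s_k)|$, and the stopper values $|\Omega_j(s_k)|$ and $|\Omega_j(s_{k+1})|$. We have shown that

$$Z\le d_k+o(1)S+CW/\lambda. \tag{17}$$

*Step 3: $S\le CZ$.* Wherever $\dot U_j\ne0$, Eq. (16) is equivalent to

$$\ddot\psi_j+\gamma\dot\psi_j-\Delta\psi_j=\rho_j/\dot U_j.$$

On the rests of the skeleton it reads $\dot\Omega_j+\gamma\Omega_j=\rho_j$ for a stopper. So $\Omega_j=O(Z)$ at both ends of the slip, and the limits $\psi_j\to-\Omega_j/G_j^*$ at these ends are $O(Z)$ too.

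For each stopper let $\psi_j^0$ solve $\ddot\psi_j^0+\gamma\dot\psi_j^0=\rho_j/\dot U_j$ on the slip, with the same boundary values as $\psi_j$. The Dirichlet Green function is at most $C|\dot U_j(s)|$, where $s$ is the source point. Hence $|\psi_j^0|\le CZ$. Set $\psi^0=0$ on the rests and for the runners.

The difference $\psi-\psi^0$ solves (5) with an additional force $\Delta\psi^0=O(Z)$. Its runners have initial data $O(Z)$. Its stoppers have zero displacement at both ends of the slip, so by Lemma 2(a) their initial velocities are $O(Z)$.

Thus $\sup|\psi|\le CZ$. This bounds $T_j=\psi_j(\bar t)/\dot U_j(\bar t)$, and (16) then bounds $\Omega_j$. So $S\le CZ$. Inserting (17) and absorbing the small multiples of $S$ gives (14). ∎

**Lemma 7.** *Suppose that only the stopper velocities are varied at $s_0$, so that $d_0=\chi_0=0$. If the solution is admissible on stages $0,\dots,k-1$, then*

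$$S_{k-1}\le\chi_k,\qquad\chi_k\ge b^{k-1}\chi_1. \tag{18}$$

*Moreover, $\chi_1>0$ unless $\varphi\equiv0$.*

*Proof.* By (14), $S_0\le C\chi_1/\lambda\le\chi_1$. If $\chi_1=0$, then $\varphi$ and $\dot\varphi$ vanish at $\bar t$, and hence at all times.

Suppose that $S_{i-1}\le\chi_i$ and that stage $i$ is admissible. Applying (15) to the whole rest around $s_i$ gives $\chi_i\le C(S_{i-1}+S_i)/b$. Hence $\chi_i\le CS_i/b$, and also $d_i\le CS_{i-1}\le CS_i/b$. Now (14) yields $S_i\le C\chi_{i+1}/\lambda$. For large $\lambda$ this implies $S_i\le\chi_{i+1}$ and $\chi_{i+1}\ge b\chi_i$. ∎

In particular, the map from the initial stopper velocities to the stopper depths at $s_k$ is a local diffeomorphism at every admissible solution.

### E. Construction of the sliding states

Fix $\delta$ as in Lemma 6. Then choose a small $\eta\ll\delta$, and finally $\varepsilon\ll\eta$. Put $L=\lfloor\eta F/\pi\rfloor$ and $Q=[0,\bar w]^n$.

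At time $s_0$ we start the runners exactly on the skeleton, and each stopper at depth $\bar w/2$ beyond the nearest hilltop. Let $\mathcal D_0$ be the family of these solutions, with arbitrary stopper velocities.

For $k\ge1$, a *disk* $\mathcal D_k\subset\mathcal D_0$ is a family of solutions that are admissible on stages $0,\dots,k-1$, visit the same hilltops, and are parametrized continuously by their depths $w\in Q$ at $s_k$.

By Lemma 7 this parametrization is smooth. Along a straight segment in $Q$, parametrized by $[0,1]$, Eq. (18) gives $S_{k-1}\le\bar w$. For a runner, $\dot\varphi_j=(\Omega_j+\ddot u_j\varphi_j)/\dot u_j$ with $\ddot u_j=O(b/F)$. Hence $y_k$ varies over a disk by only $O(\bar wb/F)=O(1/F)$. One steering decision therefore serves the whole disk.

Let $y^\circ$ be the value of $y_k$ at the center of $Q$. For $k=0$ it is the common value $y_0$. The *target* of stopper $j$ is

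$$U_j(s_{k+1})+[(A_k+B_kK_k)y^\circ]_j.$$

At least $L$ hilltops lie within $\eta$ of the target. We label $L$ of them by $1,\dots,L$.

**Lemma 8.** *Choose any label for each stopper at each stage. Then there are disks $\mathcal D_1\supset\mathcal D_2\supset\cdots$ whose solutions visit the chosen hilltops.*

*Proof.* Suppose that $\mathcal D_k$ has been constructed and that its solutions satisfy

$$\|y_{i+1}-(A_i+B_iK_i)y_i\|\le C_1\eta\qquad(i<k), \tag{19}$$

with $C_1=2\Gamma\max_i\|B_i\|+1$. By Lemma 2(b), $y_k=O(\eta)$.

Let $\Theta$ be the cube $\|\vartheta-K_ky^\circ\|\le4\Gamma\eta$. For $\vartheta\in\Theta$, Lemma 5 applies with $r=O(\eta)$. For small $\eta$ it gives

$$u_j(\tau_j)-h_{j,k+1}=[\mathcal G_k(\vartheta-K_ky^\circ)]_j+R_j,\qquad\|R\|\le2\eta. \tag{20}$$

Any trajectory with $\vartheta\in\Theta$ that reaches the chosen hilltops therefore has $\|\vartheta-K_ky^\circ\|\le2\Gamma\eta$. By (10) it satisfies (19) for $i=k$. It also satisfies all the $\delta$-bounds strictly.

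*Existence.* Fix final depths $w'\in Q$. Consider the compact convex set of data $(w,\vartheta,\nu,\nu',z)$, with the uniform topology for $z$. Here $\vartheta\in\Theta$, and $w\in Q$ selects the solution in $\mathcal D_k$ that supplies the state of the runners at $s_k$.

Form the broken trajectory. Using its runners as the forcing, solve (6) twice for each stopper:

- on $[s_k,\theta_j]$, with hilltop $h_{j,k}$ and boundary values $(w_j,0)$;
- on $[\tau_j,s_{k+1}]$, with hilltop $h_{j,k+1}$ and boundary values $(0,w_j')$.

We now define new data. The new $z_j$ is $-\sigma_k$ times the first depth on the first interval, $-\sigma_{k+1}$ times the second depth on the second, and zero in between. The new $\nu_j,\nu_j'$ are the speeds of the two depths at $\theta_j$ and $\tau_j$. Finally,

$$\vartheta\mapsto\vartheta-\mathcal G_k^{-1}\big(u_j(\tau_j)-h_{j,k+1}\big)_j,\qquad w\mapsto{\rm proj}_Q(w+\dot w^+-\dot w^-).$$

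Here $\dot w^-$ is the depth velocity at $s_k$ in the disk, and $\dot w^+$ is that of the first boundary value problem.

By Lemmas 3 and 5 and Eq. (20), this is a continuous map of the data set into itself. Schauder's theorem gives a fixed point.

At the fixed point every stopper reaches its hilltop, and the velocities match at $\theta_j$ and $\tau_j$. They also match at $s_k$. This is immediate if $0<w_j<\bar w$. If $w_j=0$, then $\dot w_j^+\ge0\ge\dot w_j^-$, so being fixed forces $\dot w_j^+=\dot w_j^-$. The same argument with opposite signs applies if $w_j=\bar w$. For $k=0$ the variable $w$ is omitted, since the initial velocities are free.

Adding $z$ to the stopper positions thus gives an exact admissible solution with final depths $w'$.

*Continuous choice.* Let $\mathcal W$ be the set of solutions in $\mathcal D_k$ that are admissible on stage $k$, with the chosen hilltops and with $\vartheta\in\Theta$. It is compact. We claim that the map $\mathcal W\to Q$ given by the final depths is a local homeomorphism.

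Take a solution in $\mathcal W$ and change its final depths slightly within $Q$. By Lemma 7 there is a unique nearby solution in $\mathcal D_0$ with these depths. For $k\ge1$ it lies in $\mathcal D_k$, because by Lemma 3 the depths at $s_k$ are interior to $Q$. The hilltop crossings are transversal and persist, and so does $E_j>0$. The depths remain in $[0,\bar w]$ by the uniqueness in Lemma 3. All other conditions hold strictly. This proves the claim.

A local homeomorphism of a compact space onto the cube $Q$ is a covering, and so has a continuous section. This section is $\mathcal D_{k+1}$. ∎

The disks are compact and nested. Every infinite array of labels is therefore realized by a solution that is admissible forever.

### F. Entropy, Lyapunov exponents, and phonons

We can now prove the theorem, with $C_\gamma=\max(1/\varepsilon,2\pi/\eta)$. Then $L\ge F/C_\gamma$.

Let $\Sigma$ be the set of states at $s_0$ whose solutions are admissible on all stages $k\ge0$, relative to some translate $U+{\rm const}$ of the skeleton. It is compact modulo $2\pi$, and the time-$P$ map $\Phi$ sends it into itself. Let $\Lambda$ be the union of the orbits through $\bigcap_{i\ge0}\Phi^i(\Sigma)$. Every $\Phi$-invariant measure on $\Sigma$ is carried by this intersection. By the variational principle, the intersection has the same entropy as $\Sigma$.

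(i) Admissible solutions stay within $\delta$ of a skeleton whose mean velocity is $m/\gamma$.

(ii) The first $k$ stages admit $L^{nk}$ arrays of labels. At the first stage where two arrays differ, they have the same targets, and so some stopper is sent to different hilltops. The two solutions start from the same positions. Hence at some time their values of $x_j$ differ by exactly $\pi$, a separation that survives the identification modulo $2\pi$. Two stages last a time $P<4$, so

$$h_{\rm top}(\Lambda)\ge\frac{2n}P\ln L\ge\frac N6\ln L.$$

For the upper bound, use the norm $[\sum_j((b+4)\varphi_j^2+\dot\varphi_j^2)]^{1/2}$. By the variational equation it grows at a rate of at most $\sqrt{b+4}$. Ruelle's inequality [6] bounds the entropy of an ergodic measure by the sum of its positive exponents, and there are at most $2N$ of them.

(iii) At every point of $\Sigma$, the variations of the stopper velocities form an $n$-dimensional subspace. By Lemma 7, each nonzero vector in it grows at a rate of at least $(2/P)\ln b>\frac12\ln b$. This subspace meets the Oseledets space of smaller growth rates only in zero. Hence at least $n$ exponents are that large.

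(iv) By (4) and property 1, over each period

$$\frac fF(\dot x_j-v)=-\cos\frac{2\pi j}3\,\cos\omega(t-t_0)+O(\gamma),$$

with an error constant independent of $\gamma$ and $N$. The claim follows from Parseval's identity.

(v) The proof never used the phases $aj$ in $V_j$. For any real $a$ we may therefore apply it to (3) on the sites $-N/2<j\le N/2$, closed into a ring in the variable $u$. Only the closing bond differs from the infinite chain.

Fix a window of $3J$ sites and $k$ stages, beginning at stage $2i$. Vary the labels inside the window and keep all others fixed. As in (ii), we obtain $L^{Jk}$ solutions, any two of which differ by at least $\pi$ somewhere in the window.

Shift time by $iP$ and positions by a suitable multiple of $2\pi$, and let $N,i\to\infty$ along a subsequence. The solutions converge locally uniformly to solutions of the infinite chain that exist for all times. Their bounds do not depend on $J$ or $k$, and their separation is preserved. The number of distinguishable patterns thus grows with the area $3J\cdot kP/2$ of the window at a rate of at least $\frac16\ln L$. ∎

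## III. NONEQUILIBRIUM FREEZING

When the force is lowered, the sliding chain eventually freezes [3]. The following bound shows that the power $\sqrt b$ in (2) cannot be reduced.

**Proposition.** *There are absolute constants $b_0,c_0>0$ such that, for $b\ge b_0$, $0<\gamma\le1$ and all $N,M$, a solution of (1) with bounded velocities and strains can have a mean velocity $v>0$ only if $F\ge c_0\gamma\sqrt b$.*

*Proof.* A *crossing* is a time interval in which a particle passes from one multiple of $2\pi$ to an adjacent one, while staying between them. Call it *quiet* if the force $\Delta x_j+F$ stays within $b/4$ of its initial value.

Consider a quiet crossing. If the initial force is nonnegative, then $\ddot x_j+\gamma\dot x_j\ge b/4$ on the arc $\sin x_j\le-\frac12$. Otherwise $\ddot x_j+\gamma\dot x_j\le-b/4$ on the arc $\sin x_j\ge\frac12$. Let $[0,t_1]$ be an interval in which the particle traverses this arc without leaving it. Integration against $\min(t,t_1-t)$ gives

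$$\frac{bt_1^2}{16}\le\frac{2\pi}3\Big(2+\frac{\gamma t_1}2\Big).$$

Thus $t_1\le C/\sqrt b$, and $\int\dot x_j^2\,dt\ge(2\pi/3)^2/t_1\ge c\sqrt b$ with absolute constants.

During a crossing that is not quiet, one neighbor moves by at least $b/8-2\pi$. For large $b$ it completes at least four crossings. Each crossing lies within at most two crossings of neighbors. Hence at least half of all crossings completed in $[0,t]$ are quiet.

There are at least $Nvt/2\pi-o(t)$ crossings in all. The energy balance now gives

$$NFvt+o(t)=\gamma\sum_j\int_0^t\dot x_j^2\,ds\ge\gamma c\sqrt b\,\frac{Nvt}{4\pi}-o(t).\qquad∎$$

## IV. SUMMARY AND CONCLUDING REMARKS

We have proved that the weakly damped FK chain has extensively chaotic sliding states under a constant force, without noise or periodic driving. For strong potentials they exist from forces of order $\sqrt b$, the scale below which all sliding stops, up to forces of order $b$. The proof also covers substrates with arbitrary site-dependent phases.

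Strunz and Elmer [3] inferred extensive chaos from Lyapunov spectra of chains with up to 233 particles. Our bounds hold for arbitrarily long chains at fixed parameters, and they reveal a continuum of chaotic states at each force. By the relation $T=(F/\gamma-v)v/2$ of Ref. [3], these states have effective temperatures $m(1-m)F^2/2\gamma^2$.

The states constructed here should not be identified with the fluid-sliding state of the simulations. We have not shown that $\Lambda$ attracts other orbits, and do not expect it to, since its particles balance on hilltops. Its spatial disorder lies in the choice of hilltops and is superposed on a coherent standing wave, whereas the simulated velocity correlations decay. The constants $\gamma_0$ and $C_\gamma$ are not explicit, and the theorem makes no claim about $b=2$, $\gamma=0.05$. Whether (1) has an extensively chaotic *attractor* remains open.

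Baesens and MacKay [7] and Slijepčević [8] treated the driven chain at strong damping, where an order-preserving property leads to regular sliding. Aubry and Abramovici [9] constructed spatially chaotic *stationary* states for strong potentials, and Hesoun *et al.* [10] recently characterized such states in bistable lattices. Levi and coworkers [11] studied alternating slips and complicated orbits of two coupled pendula. Waiting near unstable equilibria is a familiar source of chaos in systems with few degrees of freedom, as in the work of Bolotin and MacKay [12] and of Hubbard [13]. None of these results gives a temporal entropy proportional to $N$.

Bunimovich and Sinai [14] established space-time chaos for weakly coupled chaotic maps, and Mielke and Zelik [15] for equations with a space-time periodic forcing. The closest predecessor is the work of Turaev and Zelik [5]. They proved positive space-time entropy for an autonomous Ginzburg-Landau equation, by placing chaotic soliton pairs far apart and selecting the orbits in which the pairs do not wander. Like ours, their result concerns a selected set of orbits.

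Their construction needs weakly interacting units that are already chaotic. A single particle of (1) is not chaotic, and all particles must advance together while exchanging phonons of large amplitude. Here the weak-coupling assumption is replaced by the steering of a collective stick-slip motion (Lemma 2) and by an estimate for the variational equation that is uniform in both $N$ and $b$ (Lemma 6).
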